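\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\kk}{\mathfrak k}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\ag}{\mathfrak a}
\newcommand{\ve}{\varepsilon}
\newcommand{\vac}{|0\rangle}
\newcommand{\U}{{\rm U}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Df}{\mathbf D^f}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf Finitely presented modules for affine Kac--Moody algebras}
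\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider smooth modules over the affine Kac--Moody algebra associated with
a simple Lie algebra. We prove that at the critical level their category is
locally coherent: finitely generated submodules of finitely presented modules
are finitely presented. This establishes the finite generation part of a
question of Frenkel and Gaitsgory on truncations of compact objects. We also
show that their question has a negative answer at every noncritical level
where the vacuum module is reducible.
\end{abstract}

\section{Introduction}\label{sec:int}

Let $\g$ be a simple Lie algebra over $\CC$ with dual Coxeter number $h^\vee$,
and let $\gh$ be the affine central extension of $\g[t,t^{-1}]$. A $\gh$-module
is {\it smooth\/} if each of its vectors is annihilated by $\kk_n=t^n\g[t]$ for
some $n$. Fix a level $k\in\CC$ and let $P_n$ be the module of level $k$ induced
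from the trivial $\kk_n$-module. In particular, $P_0$ is the vacuum module
$V_k$. Any finitely generated smooth module of level $k$ is a quotient of a
finite direct sum of modules $P_n$. It is {\it finitely presented\/} if it is the
quotient of such a sum by a finitely generated submodule.

The smooth modules of critical level $k=-h^\vee$ are the subject of the local
geometric Langlands program; see Frenkel~\cite{f:lc}. They do not satisfy the
Hilbert basis theorem, since the endomorphisms of the vacuum module already
form a polynomial algebra in infinitely many variables~\cite{ff:ak}. Frenkel and
Gaitsgory~\cite[Section~23.1]{fg:af} introduced, for any level $k$, the
triangulated subcategory $\Df_k$ generated by the modules $P_n$ in the derived
category of smooth modules. It supplies the compact objects of their
renormalized derived category. (We take $\Df_k$ to be closed under direct
summands. Neither theorem below depends on this convention.) They left open
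whether $\Df_k$ is preserved by the truncation functors of the standard
t-structure. A positive answer amounts to two assertions:
\begin{itemize}
\item[(i)] the finitely presented modules form an abelian subcategory;
\item[(ii)] every finitely presented module belongs to $\Df_k$.
\end{itemize}
Our main result proves (i) at the critical level.

\begin{thm}\label{thm:coh}
Let $k=-h^\vee$. Then every finitely generated submodule of a finitely presented
smooth $\gh$-module is finitely presented.
\end{thm}

The proof is given in Section~\ref{sec:irr}. Certain subcategories, defined by
an integrability condition and a restriction on the action of the center, were
described geometrically in \cite{fg:ag, fg:af}. Theorem~\ref{thm:coh} requires
no such conditions. It does not follow formally from the coherence of polynomial
rings, because finite generation of a submodule is not automatically inherited
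by its associated graded module. Indeed, Sierra and Timmins~\cite{st:ce} recently
proved that the enveloping algebra $\U(\g[t,t^{-1}])$ is not coherent.

The proof rests on a lower bound for the growth of certain subquotients of
$P_n$. The counting is modelled on Joseph's proof of Bernstein's inequality for
the Weyl algebra; see \cite[Chapter~9]{c:pa}. The bound can be viewed as a
quantitative form of the fact that, for a simple vertex operator algebra, a
nonzero field does not annihilate a nonzero vector of an irreducible module; see
Dong and Lepowsky~\cite[Proposition~11.9]{dl:gv}. The critical vacuum module is
not simple, and we compensate for this by using operators obtained by
differentiating the center with respect to the level. Such operators go back to
Hayashi~\cite{h:so}, and they appear in the renormalized enveloping algebra of
Beilinson and Drinfeld~\cite{bd:qh}; see also \cite{fg:ag}.

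Growth also gives an obstruction, which shows that the answer to the question of
Frenkel and Gaitsgory is negative in general.

\begin{thm}\label{thm:neg}
Suppose that $k\ne-h^\vee$ and that the vacuum module $V_k$ is reducible. Then
$\Df_k$ is not preserved by the truncation functors.
\end{thm}

This theorem is proved in Section~\ref{sec:neg}. By a theorem of Gorelik and
Kac~\cite{gk:sv}, it applies exactly when $r^\vee(k+h^\vee)$ is a positive
rational number which is not the inverse of an integer, where $r^\vee$ is the
lacing number of $\g$. We do not decide assertion (ii) at the critical level,
and we do not treat the levels where $V_k$ is irreducible.

\section{Definitions and preliminaries}\label{sec:def}

Let $N$ and $\ell$ be the dimension and the rank of $\g$. We write $x_m=xt^m$ for
$x\in\g$ and $m\in\ZZ$. In a module of level $k$ we have
\begin{equation}\label{comm}
[x_m,y_{m'}]=[x,y]_{m+m'}+k\,m\,\delta_{m,-m'}\,(x,y),
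\end{equation}
where the invariant form is normalized so that the long roots have square
length~$2$. Set $\g_-=t^{-1}\g[t^{-1}]$.

A smooth module $M$ is finitely presented if and only if $\Hom(M,-)$ commutes
with filtered colimits of smooth modules. Such modules have the usual
properties; see \cite[Chapter~V]{s:rq}. They are closed under cokernels,
extensions and direct summands, and a surjection from a finitely generated
module onto a finitely presented one has a finitely generated kernel.

The vacuum module $V=V_k=\U(\g_-)\vac$ is a vertex algebra; see
\cite[Chapter~2]{f:lc}. Its translation operator is denoted by $T$. It is graded,
$V=\bigoplus_{\Delta\geqslant0}V^{\Delta}$, where $x_{-m}$ has degree $m$, and
its Hilbert series is
\[
H(q)=\prod_{j\geqslant1}(1-q^j)^{-N}.
\]
All Hilbert series below converge for $0<q<1$, and we compare them as real
functions on this interval. The {\it constant term\/} of $a\in V$ is the
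coefficient of $\vac$ in $a$. The {\it length\/} of a monomial is its number of
factors.

Each $a\in V$ defines a field $Y(a,z)=\sum_m a_{(m)}z^{-m-1}$ on any smooth module
of level $k$. The operators $a_{(m)}$ preserve all submodules, and
\begin{equation}\label{borch}
[a_{(m)},Y(a',z)]=\sum_{j\geqslant0}\binom mj z^{m-j}\,Y(a_{(j)}a',z).
\end{equation}

Fix $n\geqslant1$ and let $F$ be a finite direct sum of copies of $P_n$. Give
$x_m$ the {\it weight\/} $n-m$. The module $F$ has a basis of ordered monomials in
the elements $x_m$ with $m<n$, applied to the generators, where $x$ runs over a
basis of $\g$. Let $F_j$ be the span of the basis monomials of weight at most
$j$. It is finite-dimensional, and it is zero for $j<0$. Every term on the right
hand side of \eqref{comm} has smaller weight than $x_my_{m'}$. Hence
\begin{equation}\label{filt}
x_mF_j\subseteq F_{j+n-m}\qquad\text{for all }m\in\ZZ,
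\end{equation}
and $\gr F$ is a free module of finite rank over a polynomial algebra $R$ with
$N$ variables of each positive weight. The Hilbert series of $R$ is $H(q)$. For a
submodule $K\subseteq F$ we let $h_K(q)$ be the Hilbert series of the
$R$-submodule $\gr K\subseteq\gr F$.

If $a\in V^{\Delta}$ is a monomial of length $p$, then $Y(a,z)$ is a normally
ordered product of $p$ derivatives of currents. Its coefficient of $z^e$ is a
locally finite sum of products of $p$ operators $x_m$ whose indices add up to
$-\Delta-e$. By \eqref{filt},
\begin{equation}\label{field}
a_{(-e-1)}F_j\subseteq F_{j+np+\Delta+e}.
\end{equation}

From now until the end of Section~\ref{sec:irr} we take $k=-h^\vee$. The above
constructions also make sense over $\CC[\ve]$ at the level $-h^\vee+\ve$. They
give free $\CC[\ve]$-modules $V^\ve$, $P_n^\ve$ and $F^\ve$ with the same monomial
bases, and \eqref{borch}--\eqref{field} remain valid. For a vector $a$ at the
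critical level, $\widetilde a$ denotes the lift with the same coordinates.

The {\it center\/} of $V$ is $\z=V^{\g[t]}$. For $s\in\z$ the operators $s_{(m)}$
commute with $\gh$ on all smooth modules, and $s_{(j)}a=a_{(j)}s=0$ for $a\in V$
and $j\geqslant0$. The product $sa=s_{(-1)}a$ makes $\z$ a commutative graded
algebra and $V$ a $\z$-module. Let $\m$ be the ideal of $\z$ spanned by the
elements of positive degree. The operations
\[
s_{[j]}s'=\ve^{-1}\,\widetilde s_{(j)}\widetilde s'\mod\ve,\qquad j\geqslant0,
\]
make $\z$ a vertex Poisson algebra. We shall use the following two results.

\begin{thm}[Feigin and Frenkel \cite{ff:ak}; see {\cite[Chapter~8]{f:lc}}]
\label{thm:ff}
Up to a nonzero rescaling of the bracket, $\z$ is isomorphic, as a graded vertex
Poisson algebra, to the classical $\mathcal W$-algebra of the Langlands dual Lie
algebra of $\g$, defined by the Drinfeld--Sokolov reduction.
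\end{thm}

\begin{thm}[Frenkel and Gaitsgory \cite{fg:ag}]\label{thm:fg}
The $\gh$-module $V/\m V$ is irreducible.
\end{thm}

The next property of the Drinfeld--Sokolov bracket is well known. We include the
calculation.

\begin{lem}\label{lem:ds}
There are homogeneous elements $S_1,\dots,S_\ell\in\z$, of degrees
$d_1,\dots,d_\ell$, such that the elements $T^jS_i$ with $j\geqslant0$ freely
generate the algebra $\z$ and the following holds. The constant term of
$(S_i)_{[j]}S_{i'}$ is zero unless $d_i=d_{i'}$ and $j=2d_i-1$. For each $d$, the
constant terms of $(S_i)_{[2d-1]}S_{i'}$ with $d_i=d_{i'}=d$ form an invertible
matrix.
\end{lem}

\begin{proof}
Let $\ag$ be the Langlands dual Lie algebra, $(e,h,f)$ a principal
$\mathfrak{sl}_2$-triple, and $\mathfrak b$ the Borel subalgebra containing $e$,
with nilradical $\mathfrak n$. We recall the reduction~\cite{ds:la}. The
operators $\nabla=\partial_t+f+u$ with $u\in\ag^e((t))$ form a section for the
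gauge action of $\exp\mathfrak n((t))$ on $\partial_t+f+\mathfrak b((t))$. The
$\mathcal W$-algebra consists of the differential polynomials in $u$. Up to a
fixed nonzero factor, the bracket of two functionals at $\nabla$ is
$\Res\,(y,[\nabla,y'])$, where $y,y'\in\ag((t))$ represent the differentials of
their gauge invariant extensions. It determines the operations $s_{[j]}s'$ by
\[
\{\Res\varphi\, s,\Res\psi\, s'\}
=\sum_{j\geqslant0}\frac1{j!}\Res\varphi^{(j)}\psi\; s_{[j]}s',
\qquad\varphi,\psi\in\CC((t)).
\]

Choose a basis $\xi_1,\dots,\xi_\ell$ of $\ag^f$ such that $\xi_i$ generates an
irreducible $\mathfrak{sl}_2$-module, of dimension $2d_i-1$, and put
$S_i=(\xi_i,u)$. This module has a basis of weight vectors
$\xi_{i,0}=\xi_i,\xi_{i,1},\dots,\xi_{i,2d_i-2}$ with
$[f,\xi_{i,j+1}]=\xi_{i,j}$. The element
\[
y=\sum_{j=0}^{2d_i-2}(-1)^j\varphi^{(j)}\xi_{i,j}
\qquad\text{satisfies}\qquad
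[\partial_t+f,y]=\varphi^{(2d_i-1)}\xi_{i,2d_i-2}.
\]
Hence $y$ is orthogonal to $[\partial_t+f,\mathfrak n((t))]$, and it pairs with
$\ag^e((t))$ in the same way as $\varphi\,\xi_i$. So $y$ represents the
differential of $\Res\varphi\,S_i$ at $u=0$. The bracket of $\Res\varphi\,S_i$ and
$\Res\psi\,S_{i'}$ at $u=0$ is therefore a fixed nonzero multiple of
\[
(\xi_i,\xi_{i',2d_{i'}-2})\,\Res\varphi\,\psi^{(2d_{i'}-1)}.
\]
Evaluation at $u=0$ picks out constant terms. The lemma follows, since the
pairing between $\ag^f$ and $\ag^e$ is nondegenerate and $h$-invariant.
\end{proof}

\section{Coherence at the critical level}\label{sec:irr}

We begin with two lemmas on commutative monomials. In both of them $X$ is a set
of variables of positive integer degrees, with at most $2N$ variables of each
degree. The degree of a monomial $\mu$ is denoted by $|\mu|$, and
$H_X(q)=\prod_{y\in X}(1-q^{|y|})^{-1}$. The Hilbert series of a monomial ideal
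$I$ is denoted by $h_I(q)$.

\begin{lem}\label{lem:approx}
For any monomial ideal $I\subseteq\CC[X]$ and any integer $C\geqslant0$ there are
a finitely generated monomial ideal $J\subseteq I$ and a constant $c$ such that
\[
h_I(q)-h_J(q)\leqslant c\,(1-q)^CH_X(q),\qquad 0<q<1.
\]
\end{lem}

\begin{proof}
We use induction on $C$. If $C=0$ or $I=0$, take $J=0$. Otherwise choose a
monomial $\mu=y_1^{a_1}\cdots y_s^{a_s}\in I$. For $1\leqslant i\leqslant s$ and
$0\leqslant a<a_i$, the monomials $\nu$ in the variables $X\setminus\{y_i\}$ with
$y_i^a\nu\in I$ span an ideal $I_{i,a}$. Let $J_{i,a}\subseteq I_{i,a}$ be given
by the induction hypothesis for $C-1$, and let $J$ be generated by $\mu$ and all
$y_i^aJ_{i,a}$. A monomial of $I$ outside $J$ is not divisible by $\mu$, so it
equals $y_i^a\nu$ with $\nu\in I_{i,a}\setminus J_{i,a}$ for one of the finitely
many pairs $(i,a)$. It remains to note that
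$H_{X\setminus\{y\}}(q)\leqslant|y|\,(1-q)H_X(q)$.
\end{proof}

\begin{lem}\label{lem:length}
Let $\frac12\leqslant q<1$ and let $p$ be the integer part of
$\frac{8N}{1-q}\log\frac2{1-q}$. Then $q^p\geqslant\big(\frac{1-q}2\big)^{16N}$.
Moreover, if a set $\mathcal O$ of monomials in $X$ is closed under taking
divisors, then the monomials of length greater than $p$ contribute at most a
quarter of the sum $Z=\sum_{\mu\in\mathcal O}q^{|\mu|}$.
\end{lem}

\begin{proof}
The first claim follows from $-\log q\leqslant2(1-q)$. The length of $\mu$ is the
number of pairs $(y,a)$ with $y\in X$, $a\geqslant1$ and $y^a$ dividing $\mu$.
Division by $y^a$ shows that the monomials of $\mathcal O$ divisible by $y^a$
contribute at most $q^{a|y|}Z$ to $Z$. Hence
\[
\sum_{\mu\in\mathcal O}\operatorname{length}(\mu)\,q^{|\mu|}
\leqslant2NZ\sum_{j\geqslant1}\frac{q^j}{1-q^j}
\leqslant\frac{2NZ}{1-q}\sum_{j\geqslant1}\frac{q^{j/2}}j
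\leqslant\frac{2NZ}{1-q}\log\frac2{1-q}.
\]
Here we used $1-q^j\geqslant j\,(1-q)\,q^{(j-1)/2}$ and
$1-\sqrt q\geqslant(1-q)/2$. The last expression is at most $(p+1)Z/4$, which
gives the second claim.
\end{proof}

For $j\geqslant0$ the operator $(\widetilde S_i)_{(j)}$ maps $V^\ve$ into
$\ve V^\ve$. So we can define operators on $V$ by
\begin{equation}\label{defD}
D_{i,j}=\ve^{-1}(\widetilde S_i)_{(j)}\mod\ve.
\end{equation}
The operator $D_{i,j}$ lowers the degree by $j+1-d_i$, and it acts on $\z$ as
$(S_i)_{[j]}$. We have
\begin{equation}\label{leib}
[D_{i,j},T]=jD_{i,j-1},\qquad
D_{i,j}(sa)=(D_{i,j}s)\,a+s\,D_{i,j}a
\end{equation}
for $s\in\z$ and $a\in V$. The first relation is translation covariance. The
second follows from \eqref{borch}, since the nonnegative modes of central
elements vanish on $V$.

By a {\it word\/} we mean a product $B$ of operators $x_j$ and $D_{i,j}$ with
$j\geqslant0$. Its {\it degree\/} is the amount by which it lowers the degree in
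$V$. Let $\langle B,a\rangle$ be the constant term of $Ba$.

\begin{prop}\label{prop:dual}
There exist a set of variables $X$ as above, a set $\mathcal O$ of monomials in
$X$ closed under taking divisors, and words $B_\mu$ for $\mu\in\mathcal O$, with
the following properties. The word $B_\mu$ has the same degree and length as
$\mu$, and the functionals $\langle B_\mu,-\rangle$ with $|\mu|=\Delta$ form a
basis of the dual space of $V^\Delta$.
\end{prop}

\begin{proof}
Put $L=V/\m V$. By Theorem~\ref{thm:fg} and the Poincar\'e--Birkhoff--Witt
theorem, each nonzero homogeneous vector of $L$ is sent to $\vac$ by an element of
$\U(\kk_1)$. So the map $u\mapsto\langle u,-\rangle$ takes $\U(\kk_1)$ onto the
graded dual of $L$. Its kernel is a graded right ideal, whose symbols form an
ideal of the symmetric algebra of $\kk_1$. Let $\mathcal U$ be the set of
monomials outside the initial ideal of the latter, for a monomial order. It is
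closed under taking divisors, and the corresponding ordered products in
$\U(\kk_1)$ give a basis of the graded dual of $L$.

For each pair $\alpha=(i,e)$ with $e\geqslant d_i$ put $D_\alpha=D_{i,\,e+d_i-1}$.
This operator has degree $e$. By \eqref{leib}, the functional
$\langle D_\alpha,-\rangle$ vanishes on $\m^2$. The degree $e$ component of
$\m/\m^2$ has the basis $T^{e-d_{i'}}S_{i'}$ with $d_{i'}\leqslant e$, and
\[
\langle D_{i,j},T^rS_{i'}\rangle
=j(j-1)\cdots(j-r+1)\,\langle D_{i,j-r},S_{i'}\rangle,\qquad r\leqslant j.
\]
By Lemma~\ref{lem:ds}, the matrix pairing the $D_\alpha$ of degree $e$ with this
basis is block diagonal with invertible blocks. We may therefore choose
homogeneous free generators $s_\alpha$ of the algebra $\z$ such that
$D_\alpha s_{\alpha'}\in\delta_{\alpha\alpha'}+\m$.

For a multi-index $\beta=(\beta_\alpha)$ let $s^\beta$ and $D^\beta$ be the
corresponding products, the latter taken in a fixed order, and put
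$\|\beta\|=\sum\beta_\alpha$. By \eqref{leib} we have
$D_\alpha(\m^{r+1}V)\subseteq\m^rV$, and for $a\in V$ and
$\|\beta\|\leqslant\|\gamma\|$ we obtain
\begin{equation}\label{triang}
D^\beta(s^\gamma a)\equiv\delta_{\beta\gamma}\,\gamma!\;a\mod\m V.
\end{equation}

Consider the words $uD^\beta$ with $u\in\mathcal U$. They are indexed by a set of
monomials closed under taking divisors, with at most $N+\ell$ variables of each
degree. Suppose that $\sum_\beta\langle u_\beta D^\beta,-\rangle=0$, where the
$u_\beta$ lie in the span of $\mathcal U$ and are not all zero. Choose $\gamma$
with $u_\gamma\ne0$ and $\|\gamma\|$ maximal. Evaluating on $s^\gamma a$ and using
\eqref{triang}, we get $\langle u_\gamma,a\rangle=0$ for all $a$, a
contradiction. Thus our functionals are linearly independent. Their number in
degree $\Delta$ is the dimension of the degree $\Delta$ component of
$L\otimes\z$. This is at least $\dim V^\Delta$, because homogeneous lifts of a
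basis of $L$ generate $V$ over $\z$.
\end{proof}

Now fix $n\geqslant1$, let $F$ be a finite direct sum of copies of $P_n$, and set
\[
b=(n+1)\max(d_1,\dots,d_\ell).
\]
The monomials in $\widetilde S_i$ have length at most $d_i$. By \eqref{field},
for $m\geqslant b$ the operator $(\widetilde S_i)_{(m)}$ strictly lowers the
filtration of $F^\ve$, and so it annihilates the generators. Modulo $\ve$ it
commutes with $\gh$, so it maps $F^\ve$ into $\ve F^\ve$. Thus \eqref{defD}
defines operators $D_{i,m}$ on $F$ for all $m\geqslant b$. For the same values of
$m$ they are also defined on the modules $P_{n'}$ with $1\leqslant n'\leqslant n$.

Let $A_m$ stand for either $x_m$, with $x\in\g$ fixed, or $D_{i,m}$, with $i$
fixed. By \eqref{borch}--\eqref{field}, for $m\geqslant b$ and $a\in V$ we have
\begin{equation}\label{Arel}
A_mF_j\subseteq F_{j-1},\qquad
[A_m,Y(a,z)]=\sum_{j\geqslant0}\binom mj z^{m-j}\,Y(A_ja,z).
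\end{equation}
We call a $\gh$-submodule of $F$ {\it stable\/} if it is preserved by all
$D_{i,m}$ with $m\geqslant b$. The following estimate is the main step of the
proof. The point is that its exponent does not depend on the submodules.

\begin{prop}\label{prop:growth}
Put $C=2+16N(n+b)$. If $K'\subsetneq K$ are stable submodules of $F$, then there
is a constant $c>0$ such that
\[
h_K(q)-h_{K'}(q)\geqslant c\,(1-q)^CH(q),\qquad\tfrac12\leqslant q<1.
\]
\end{prop}

\begin{proof}
Let $Q=K/K'$ and let $Q_j$ be the image of $K\cap F_j$. The Hilbert series of
$\gr Q$ is $h_K-h_{K'}$, and \eqref{field} and \eqref{Arel} hold on $Q$. Take the
least $j_0$ with $Q_{j_0}\ne0$ and a nonzero vector $w\in Q_{j_0}$. Then $A_mw=0$
for all $m\geqslant b$.

For $j\geqslant0$, expand $t^b(t-z)^j$ in powers of $t$ and replace each $t^m$ by
$A_m$. This gives an operator $A_j[z]$ on $Q((z))$ which is polynomial in $z$ and
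annihilates $w$. Since
\[
t^b(t-z)^j=\sum_{r=0}^b\binom br z^{b-r}(t-z)^{j+r},
\]
relation \eqref{Arel} implies
\[
A_j[z]\,Y(a,z)\,w=\sum_{r=0}^b\binom br z^{b-r}\,Y(A_{j+r}a,z)\,w.
\]
Let $B$ be a word of degree $\Delta$ and length $l$, and let $B[z]$ be obtained
by replacing each factor $A_j$ by $A_j[z]$. We apply the last formula $l$ times
to a vector $a\in V^\Delta$. If any of the summation indices $r$ is positive, the
resulting vector of $V$ has negative degree and vanishes. Therefore
\begin{equation}\label{key}
B[z]\,Y(a,z)\,w=z^{bl}\,\langle B,a\rangle\,w.
\end{equation}

Fix $q$ and take $p$ as in Lemma~\ref{lem:length}. Let $V^{\Delta,p}$ be the span
of the basis monomials of $V^\Delta$ of length at most $p$. Send
$a\in V^{\Delta,p}$ to the list of the coefficients of $z^e$ in $Y(a,z)\,w$ with
$e\leqslant bp$. By \eqref{field}, this is a linear map
\[
\Phi_\Delta:V^{\Delta,p}\to\bigoplus_{j=0}^{j_0+(n+b)p+\Delta}Q_j.
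\]
If $\Phi_\Delta(a)=0$, then $Y(a,z)\,w\in z^{bp+1}Q[[z]]$. As $B[z]$ is
polynomial in $z$, relation \eqref{key} gives $\langle B,a\rangle=0$ for all
words $B$ of degree $\Delta$ and length at most $p$.

By Proposition~\ref{prop:dual}, the pairing of the words $B_\mu$ of degree
$\Delta$ with the basis monomials of $V^\Delta$ is an invertible matrix. Delete
the rows and columns indexed by monomials of length greater than $p$, and let
$\rho_\Delta$ be the rank of the remaining matrix. We have just shown that the
rank of $\Phi_\Delta$ is at least $\rho_\Delta$. Each deleted row or column
lowers the rank by at most one. So Lemma~\ref{lem:length}, applied to
$\mathcal O$ and to the set of all basis monomials of $V$, gives
\[
\sum_{\Delta\geqslant0}\rho_\Delta\,q^\Delta\geqslant\tfrac12H(q).
\]
On the other hand, the dimension of the target of $\Phi_\Delta$ is the
coefficient of $q^{j_0+(n+b)p+\Delta}$ in the series $(h_K-h_{K'})/(1-q)^2$, whose
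coefficients are nonnegative. Hence
\[
\frac{h_K(q)-h_{K'}(q)}{(1-q)^2}\geqslant\tfrac12\,q^{j_0+(n+b)p}H(q)
\geqslant2^{-j_0-1}\Big(\frac{1-q}2\Big)^{16N(n+b)}H(q).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:stable}
Every stable submodule $K$ of $F$ is finitely generated as a $\gh$-module.
\end{prop}

\begin{proof}
Let $K^{(j)}$ be the $\gh$-submodule generated by the finite-dimensional space
$K\cap F_j$. This space is preserved by the $D_{i,m}$ with $m\geqslant b$. By
\eqref{Arel}, the commutator of $D_{i,m}$ with an element of $\gh$ is a linear
combination of modes of fields, and so it preserves all submodules. Hence
$K^{(j)}$ is stable.

Choose a monomial order on the free $R$-module $\gr F$. The initial submodule of
$\gr K$ is a finite direct sum of monomial ideals, and its Hilbert series is
$h_K$. Apply Lemma~\ref{lem:approx} to each of these ideals with the exponent
$C+1$. For large $j$, the finitely many monomials so obtained lie in the initial
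submodule of $\gr K^{(j)}$. For such $j$,
\[
h_K(q)-h_{K^{(j)}}(q)\leqslant c'\,(1-q)^{C+1}H(q)
\]
with a constant $c'$. If $K^{(j)}\ne K$, this contradicts
Proposition~\ref{prop:growth} for $q$ close to~$1$.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $F'$ be a finite direct sum of copies of $P_{n'}$, where $n'\geqslant1$, and
let $w_1,\dots,w_r\in F'$. For all sufficiently large $n$, the homomorphism
$\varphi:P_n^{\oplus r}\to F'$ which sends the generators to $w_1,\dots,w_r$ has a
finitely generated kernel.
\end{prop}

\begin{proof}
Take $n\geqslant n'$ such that $\kk_n$ annihilates the lifts
$\widetilde w_1,\dots,\widetilde w_r$. Then $\varphi$ is the reduction modulo
$\ve$ of a homomorphism at the level $-h^\vee+\ve$. The latter commutes with the
operators $(\widetilde S_i)_{(m)}$. Both modules are free over $\CC[\ve]$, so
$\varphi$ commutes with the $D_{i,m}$ for $m\geqslant b$. Thus $\ker\varphi$ is
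stable, and Proposition~\ref{prop:stable} applies.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:coh}. The natural surjection
$P_{n+1}\to P_n$ has a finitely generated kernel. So any finitely presented
module has the form $M=F'/K'$, with $F'$ as in Proposition~\ref{prop:kernel} and
$K'$ finitely generated. Let $M'\subseteq M$ be finitely generated. Choose
$w_1,\dots,w_r\in F'$ such that the images of $w_1,\dots,w_s$ generate $M'$,
while $w_{s+1},\dots,w_r$ generate $K'$. The kernel of the resulting surjection
$P_n^{\oplus s}\to M'$ is the projection of $\ker\varphi$ to the first $s$
summands. It is finitely generated for large $n$, so $M'$ is finitely presented.
\qed

\begin{cor}\label{cor:abelian}
At the critical level the finitely presented smooth modules form an abelian
subcategory. Each of them has a resolution, possibly infinite, by finite direct
sums of the modules $P_n$. The bounded complexes with finitely presented
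cohomology form a triangulated subcategory which contains $\Df_{-h^\vee}$ and is
preserved by the truncation functors.
\end{cor}

\begin{proof}
The image of a homomorphism of finitely presented modules is finitely presented
by Theorem~\ref{thm:coh}. Its kernel is then finitely generated, and hence
finitely presented by the same theorem. The other statements follow from this
and the closure properties recalled in Section~\ref{sec:def}.
\end{proof}

\begin{remark}
Verma modules and Weyl modules are finitely presented. So at the critical level
the intersection of two finitely generated submodules of such a module is
finitely generated. Arbitrary submodules need not be finitely generated, as
$\m V\subset V$ shows. In particular, stability cannot be omitted from
Proposition~\ref{prop:stable}.
\end{remark}

\section{Truncations at noncritical levels}\label{sec:neg}

We turn to Theorem~\ref{thm:neg}, and let $k\ne-h^\vee$. By the Sugawara
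construction, every submodule of $V=V_k$ is graded and preserved by $T$. We
first show that the proper quotients of $V$ violate every bound of the kind
found in Proposition~\ref{prop:growth}. The reason is the classical fact that
nonzero differential ideals have infinite height; cf.\ Ritt~\cite{r:da}.

\begin{lem}\label{lem:small}
Let $L$ be the quotient of $V$ by a nonzero proper submodule, and let $\ch L$ be
its Hilbert series. For every $C$, the ratio $\ch L/H(q)$ is $O\big((1-q)^C\big)$
as $q\to1$.
\end{lem}

\begin{proof}
Pass to symbols for the filtration of $V$ by length. Then $\ch L$ is the Hilbert
series of $S/J$, where $S$ is the symmetric algebra of $\g_-$ and $J$ is a nonzero
proper homogeneous ideal preserved by the derivation $T$. It suffices to show
that $J$ contains homogeneous regular sequences $f_1,\dots,f_C$ of any length,
since then $\ch L\leqslant H(q)\prod_i(1-q^{\deg f_i})$. The zero divisors modulo
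a given finite sequence form a finite union of finitely generated prime ideals.
By homogeneous prime avoidance, we only need to prove that $J$ lies in no
finitely generated prime ideal $\p$.

Suppose that $J\subseteq\p$. Choose variables $y_{a,r}$ of $S$, with $r\geqslant0$,
such that $Ty_{a,r}=y_{a,r+1}$. Put $\partial_{a,r}=\partial/\partial y_{a,r}$,
and $\partial_{a,r}=0$ for $r<0$, so that $[\partial_{a,r},T]=\partial_{a,r-1}$.
Take a nonzero polynomial $f$ of least total degree in these variables such that
$T^jf\in\p$ for all $j\geqslant0$. It is not constant. Let $y_{a,r}$ be a variable
occurring in $f$ with $r$ maximal. For $j\geqslant e\geqslant0$ we have
\[
\partial_{a,\,r+j-e}\,T^jf=\sum_{i=0}^e\binom ji\,T^i\,\partial_{a,\,r-e+i}f.
\]
If $e$ is fixed and $j$ is large, the variable $y_{a,r+j-e}$ does not occur in the
generators of $\p$, so the left hand side lies in $\p$. The binomial coefficients
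are linearly independent polynomials in $j$. Hence $T^e\partial_{a,r}f\in\p$ for
all $e$, contrary to the choice of $f$.
\end{proof}

\begin{lem}\label{lem:compact}
If a smooth module $M$ belongs to $\Df_k$, then it is finitely presented and
$H_i(\g_-,M)=0$ for all sufficiently large $i$.
\end{lem}

\begin{proof}
By adjunction, $\Ext^i(P_n,M')$ in the category of smooth modules is the
continuous cohomology of $\kk_n$ with coefficients in $M'$. It is computed by
the complex $\Lambda^\bullet(\kk_n^\vee)\otimes M'$, where $\kk_n^\vee$ is the
graded dual, and so it commutes with filtered colimits in $M'$. This property
passes to shifts, cones and direct summands, which proves the first claim. The
second follows in the same way, since $P_n$ is free over $\U(\g_-)$.
\end{proof}

The following proposition is a restatement of Theorem~\ref{thm:neg}.

\begin{prop}
If $k\ne-h^\vee$ and $\Df_k$ is preserved by the truncation functors, then $V$ is
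irreducible.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the class of modules which belong to $\Df_k$. By the
assumption, it is closed under kernels and cokernels. Let $W$ be a
finite-dimensional $\g[t]$-module annihilated by some $\kk_n$. The
Chevalley--Eilenberg complex gives a finite resolution of $W$ by free
$\U(\g[t]/\kk_n)$-modules of finite rank. Hence the induced $\gh$-module
$\operatorname{Ind}W$ has a finite resolution by finite sums of copies of $P_n$,
and it belongs to $\mathcal A$. As a $\U(\g_-)$-module it is free of finite rank.

Consider graded modules $M=\bigoplus_{\Delta\geqslant0}M^\Delta$ with
finite-dimensional components, where $x_m$ lowers the degree by $m$. If such a
module is finitely generated, it is a graded quotient of $\operatorname{Ind}W$,
where $W=M^0\oplus\dots\oplus M^\Delta$ with $\Delta$ large.

Suppose that $V$ is reducible, and let $L$ be its quotient by a nonzero proper
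finitely generated submodule. Then $L$ is the cokernel of a map
$\operatorname{Ind}W\to V$, so $L\in\mathcal A$. Using Lemma~\ref{lem:compact} at
each step, we construct a graded resolution of $L$ by modules
$\operatorname{Ind}W_i$, with all kernels in $\mathcal A$. Thus each space
$H_i(\g_-,L)$ is finite-dimensional. By the same lemma, only finitely many of
them are nonzero. The Euler characteristic of the complex
$\Lambda^\bullet(\g_-)\otimes L$ now shows that
\[
\frac{\ch L}{H(q)}=\sum_i(-1)^i\ch H_i(\g_-,L)
\]
is a polynomial in $q$. It is nonzero, and by Lemma~\ref{lem:small} it vanishes
to infinite order at $q=1$. This is a contradiction.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:abelian}, all truncations of objects of $\Df_{-h^\vee}$
have finitely presented cohomology. What remains of the question of Frenkel and
Gaitsgory at the critical level is whether every finitely presented module
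belongs to $\Df_{-h^\vee}$. Our argument does not bound the length of the
resolutions in that corollary.
\end{remark}

\end{document}
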